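\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of global well-posedness\\ for a two-phase Stefan problem with radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Dematt\`e and Vel\'azquez for a one-dimensional two-phase Stefan problem with a radiating solid phase. A truncated problem is solved on an arbitrary time interval by a single contraction. The truncation is then removed by the maximum principle, applied first to the temperature and then to its increment between two points. The argument also strengthens the theorem: the restriction on the size of the initial temperature is not needed, and the temperature gradient and the speed of the interface are bounded uniformly in time.
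\end{abstract}

\section{Introduction}

This paper is about the melting and freezing of a material whose solid phase emits and absorbs radiation, while its liquid phase is transparent. The model is due to Dematt\`e and Vel\'azquez \cite{DV}. There is one space variable $x$. The liquid occupies $x<s(t)$ and the solid occupies $x>s(t)$, and on the interface the temperature $T$ takes the melting value $T_M>0$. Both phases conduct heat. In the solid, the intensity $I_\nu(t,x,n)$ of the radiation with frequency $\nu$ and direction $n\in\Ss^2$ is the bounded solution of a stationary transfer equation, and no radiation enters from the liquid. The equations are
\begin{equation}\label{physical}
\begin{cases}
C_L\partial_tT=K_L\partial_x^2T & x<s(t),\\
C_S\partial_tT=K_S\partial_x^2T-\partial_x\int_0^\infty\int_{\Ss^2}n_1I_\nu\,dn\,d\nu & x>s(t),\\
n_1\partial_xI_\nu=\alpha\,(B_\nu(T)-I_\nu) & x>s(t),\\
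I_\nu=0 & x=s(t),\ n_1>0,\\
T=T_M & x=s(t),\\
L\dot s=K_S\partial_xT(t,s(t)^+)-K_L\partial_xT(t,s(t)^-),\\
T(0,\cdot)=T_0,\quad s(0)=0.
\end{cases}
\end{equation}
The heat capacities $C_L,C_S$, the conductivities $K_L,K_S$, the latent heat $L$ and the absorption coefficient $\alpha$ are positive constants. The Planck distribution $B_\nu$ satisfies $\int_0^\infty B_\nu(T)\,d\nu=\sigma T^4$ with a constant $\sigma>0$.

\subsection{Summary of previous results}

In \cite{DV}, problem \eqref{physical} is shown to be locally well-posed for positive initial temperatures which are of class $C^{2,\delta}$ in each phase, above $T_M$ in the liquid and below $T_M$ in the solid. The main result there, Theorem 3.1, says that the solution is global if in addition
\begin{equation}\label{small}
\sup_{x<0}T_0<T_M+\frac{L^2}{C_LC_ST_M}\qquad\text{and}\qquad\inf_{x>0}T_0>0.
\end{equation}
Here we have written the condition in physical units. The proof starts from a short-time contraction in the tradition of Rubinstein \cite{Rubinstein}. The sign of $T-T_M$ is obtained by approximation with problems on bounded intervals. Then $\dot s$ is bounded by stationary barriers, whose parameters have to be matched, and this is where \eqref{small} is used. Finally, further barriers for the differentiated equations bound $\partial_xT$, so that the solution can be continued. We know of no other proof. Traveling waves for \eqref{physical} are constructed in \cite{DV2}.

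Without radiation, the one-dimensional two-phase problem is classical. Cannon and Primicerio \cite{CP} obtained global classical solutions under a restriction on the size of the data. For large data see Cannon, Henry and Kotlow \cite{CHK}, Knabner \cite{Knabner} and the book \cite{Meirmanov}. The estimate closest to ours is that of Anguige \cite[Section 2.3]{Anguige}. For a problem without sources on a bounded interval, he shows that the supremum of the heat flux does not increase, by estimating its $L^{2^m}$ norms and letting $m\to\infty$. We exploit the same favorable sign in the Stefan condition.

Our tool is Kruzhkov's doubling of the space variable \cite{Kruzhkov}, as presented by Andrews and Clutterbuck \cite{AC}. It requires neither decay at infinity nor a derivative of the source term. At the interface we touch the solution with a smooth function, as is done for viscosity solutions of the Stefan problem (see \cite{KP}), but we use no result of that theory.

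\subsection{Main results and plan of the paper}

\begin{theorem}\label{thm.intro}
Let $\delta\in(0,1)$. Assume that $T_0|_{\R_\pm}\in C^{1,\delta}(\R_\pm)$ and
\begin{equation}\label{data}
T_0>T_M\ \text{ for }x<0,\qquad T_0(0)=T_M,\qquad 0<T_0<T_M\ \text{ for }x>0.
\end{equation}
Then \eqref{physical} has a unique global solution. It is classical for $t>0$, and
\[
T>T_M\ \text{ for }x<s(t),\qquad 0<T<T_M\ \text{ for }x>s(t).
\]
Moreover, $T$, $\partial_xT$ and $\dot s$ are bounded uniformly for $t\in[0,\infty)$.
\end{theorem}

The class of solutions is defined in Subsection \ref{sub.notation}, and the statement with explicit constants is Theorem \ref{thm.global}. It contains both the local and the global theorem of \cite{DV}, and it does not assume \eqref{small}.

After rewriting the problem in Subsection \ref{sub.scaling}, we truncate its nonlinearities in Section \ref{sec.trunc}. One contraction solves the truncated problem on any time interval, and the usual maximum principle gives the bounds on the temperature. Section \ref{sec.global} contains the central estimate, Lemma \ref{lem.key}, which shows that the gradient never exceeds the level of truncation. There is no continuation argument, no approximation of the domain and no differentiation of the equations. Besides elementary properties of the heat equation, we quote only two linear results: Schauder's theorem on a half-line and the strong maximum principle.

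\subsection{Some scaling}\label{sub.scaling}

We first recall the reduction made in \cite{DV}. Integration of the transfer equation gives, for $x>s(t)$,
\[
I_\nu(t,x,n)=\int_{\{\eta>s(t),\ (x-\eta)n_1>0\}}\frac{\alpha}{|n_1|}\,e^{-\alpha|x-\eta|/|n_1|}\,B_\nu(T(t,\eta))\,d\eta .
\]
Since $\int_0^1e^{-r/\mu}\mu^{-1}d\mu=\int_r^\infty e^{-\xi}\xi^{-1}d\xi=:E_1(r)$, the radiative term in \eqref{physical} is
\[
\alpha\int_0^\infty\!\!\int_{\Ss^2}(B_\nu(T)-I_\nu)\,dn\,d\nu
=4\pi\sigma\alpha\Big(T^4-\int_{s(t)}^\infty\frac\alpha2E_1(\alpha|x-\eta|)\,T^4(t,\eta)\,d\eta\Big).
\]
We take $\ell=(K_S/(4\pi\sigma\alpha))^{1/2}$ as unit of length and $C_S\ell^2/K_S$ as unit of time. We write again $\alpha$ and $L$ for $\alpha\ell$ and $L/C_S$, and we put
\[
K=\frac{K_L}{K_S},\qquad\kappa=\frac{K_LC_S}{K_SC_L},\qquad k(y)=\frac\alpha2E_1(\alpha|y|).
\]
The kernel $k$ is positive and $\int_\R k=1$. It has a logarithmic singularity and decays exponentially, so $k\in L^q(\R)$ for $1\le q<\infty$.

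We now pass to the coordinate $y=x-s(t)$ and weight the temperature with the conductivity:
\[
u=K(T-T_M),\quad a=\kappa\quad\text{for }y<0,\qquad\qquad u=T-T_M,\quad a=1\quad\text{for }y>0.
\]
Thus $-\partial_yu$ is the conductive heat flux in both phases. Let $u_0$ be obtained from $T_0$ in the same way, and set $\mathcal I[T](t,y)=T^4(t,y)-\int_0^\infty k(y-\eta)T^4(t,\eta)\,d\eta$. Problem \eqref{physical} becomes
\begin{equation}\label{problem}
\begin{cases}
\partial_tu-a\,\partial_y^2u=\dot s\,\partial_yu-\mathbf 1_{\{y>0\}}\,\mathcal I[T_M+u]& y\ne0,\\
L\dot s(t)=\partial_yu(t,0^+)-\partial_yu(t,0^-),\\
u(t,0)=0,\quad u(0,\cdot)=u_0,\quad s(0)=0.
\end{cases}
\end{equation}
The hypotheses of Theorem \ref{thm.intro}, which are in force from now on, read
\begin{equation}\label{u0}
u_0|_{\R_\pm}\in C^{1,\delta}(\R_\pm),\qquad u_0>0\ \text{ for }y<0,\qquad u_0(0)=0,\qquad -T_M<u_0<0\ \text{ for }y>0 .
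\end{equation}

\subsection{Some notation}\label{sub.notation}

The half-lines $\R_\pm$ are closed. A function is in $C^{1,\delta}$ if it is bounded and has a bounded, uniformly $\delta$-H\"older derivative. The space $C^{\delta/2,\delta}$ consists of the bounded functions of $(t,y)$ which are uniformly $\delta$-H\"older for the distance $|t-t'|^{1/2}+|y-y'|$. We write $w\in C^{1+\delta/2,2+\delta}$ if $w$, $\partial_yw$, $\partial_y^2w$ and $\partial_tw$ are in $C^{\delta/2,\delta}$.

We fix an arbitrary $\tau>0$ and set $Q_\pm=[0,\tau]\times\R_\pm$. Let $Y$ be the space of functions which are bounded and continuous on $Q_-$ and on $Q_+$ separately, with possibly different values at $y=0^-$ and $y=0^+$. Let
\[
X=\{u\in Y:\ \partial_yu\in Y,\ u(t,0^\pm)=0\}.
\]
For every $\lambda>0$, $Y$ and $X$ are Banach spaces with the weighted norms of Bielecki \cite{Bielecki},
\[
\|f\|_Y=\sup_{t,y}e^{-\lambda t}|f(t,y)|,\qquad\|u\|_X=\|u\|_Y+\|\partial_yu\|_Y .
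\]
A \emph{solution on $[0,\tau]$} is a pair $(u,s)\in X\times C^1([0,\tau])$ which satisfies the first line of \eqref{problem} in the sense of distributions and the other lines pointwise. This is the class in which uniqueness is proved in \cite{DV}. A \emph{global solution} is a solution on every $[0,\tau]$.

\section{Well-posedness of a truncated problem}\label{sec.trunc}

In this section we cut off the flux and the emission term, solve the resulting problem, and show that the second cut-off has no effect. Define
\begin{equation}\label{M}
M=\|u_0'\|_\infty+\sup u_0+T_M+2T_M^4
\end{equation}
and
\[
\chi(p)=\max\{-M,\min\{p,M\}\},\qquad g(T)=\big(\max\{0,\min\{T,T_M\}\}\big)^4 .
\]
The function $\chi$ is nondecreasing and $1$-Lipschitz, and $g$ is $4T_M^3$-Lipschitz. For $u\in X$ we replace the speed of the interface by
\[
c[u](t)=\frac1L\Big(\chi\big(\partial_yu(t,0^+)\big)-\chi\big(\partial_yu(t,0^-)\big)\Big).
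\]
We replace the radiative term by $J[u]$, where $J[u]=0$ on $Q_-$ and
\[
J[u](t,y)=g\big(T_M+u(t,y)\big)-\int_0^\infty k(y-\eta)\,g\big(T_M+u(t,\eta)\big)\,d\eta\qquad\text{on }Q_+ .
\]
Both terms of $J[u]$ take values in $[0,T_M^4]$, and $a=1$ on $Q_+$. Hence
\begin{equation}\label{bounds}
|c[u]|\le\frac{2M}L,\qquad|J[u]|\le a\,T_M^4 .
\end{equation}
The truncated problem is to find $u\in X$ such that
\begin{equation}\label{trunc}
\partial_tu-a\,\partial_y^2u=F[u]:=c[u]\,\chi(\partial_yu)-J[u]\quad\text{for }y\neq0,\qquad u(0,\cdot)=u_0 .
\end{equation}

\subsection{Fixed-point method}

\begin{lemma}\label{lem.exist}
Problem \eqref{trunc} has a unique distributional solution $u\in X$.
\end{lemma}

\begin{proof}
Let $f\in Y$. The equation $\partial_tw-a\partial_y^2w=f$ with $w(t,0)=0$ and $w(0,\cdot)=u_0$ consists of two Dirichlet problems for the heat equation on a half-line. Its unique bounded continuous solution $w=\mathcal Sf$ is given on $Q_\pm$ by Duhamel's formula,
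\begin{equation}\label{duhamel}
\mathcal Sf(t)=\Phi_{at}*\tilde u_0+\int_0^t\Phi_{a(t-r)}*\tilde f(r)\,dr,\qquad\Phi_t(y)=\frac{e^{-y^2/4t}}{\sqrt{4\pi t}} .
\end{equation}
Here the tilde denotes the odd extension from $\R_\pm$ to $\R$. Since $u_0(0)=0$, we have $\tilde u_0\in C^{1,\delta}(\R)$. From $\|\Phi_t\|_{L^1}=1$ and $\|\partial_y\Phi_t\|_{L^1}=(\pi t)^{-1/2}$ we get $\mathcal Sf\in X$ and, with $a_0=\min\{1,\kappa\}$,
\begin{equation}\label{linear}
\|\mathcal Sf-\mathcal S\bar f\|_X\le\|f-\bar f\|_Y\int_0^\infty e^{-\lambda r}\Big(1+\frac1{\sqrt{\pi a_0r}}\Big)dr=\Big(\frac1\lambda+\frac1{\sqrt{a_0\lambda}}\Big)\|f-\bar f\|_Y .
\end{equation}
Next, $F$ maps $X$ into $Y$. We have $\|c[u]-c[\bar u]\|_Y\le\frac2L\|u-\bar u\|_X$, $|\chi|\le M$ and $|c[\bar u]|\le2M/L$. Together with the Lipschitz bounds for $\chi$ and $g$, this gives
\begin{equation}\label{lipschitz}
\|F[u]-F[\bar u]\|_Y\le\Big(\frac{4M}L+8T_M^3\Big)\|u-\bar u\|_X .
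\end{equation}
So $u\mapsto\mathcal SF[u]$ is a contraction of the whole space $X$ when $\lambda$ is large.
\end{proof}

\subsection{Regularity}

We use Schauder's theorem in the following form, see \cite[Chapter IV, \S\S5--6]{LSU}.

\begin{prop}\label{prop.schauder}
Let $a>0$ be a constant, and let $f\in C^{\delta/2,\delta}(Q_\pm)$ vanish for $t$ near $0$. Then the equation $\partial_tw-a\partial_y^2w=f$ has a solution $w\in C^{1+\delta/2,2+\delta}(Q_\pm)$ which vanishes for $t=0$ and for $y=0$.
\end{prop}

\begin{lemma}\label{lem.reg}
The solution of \eqref{trunc} satisfies $u,\partial_yu\in C^{\delta/2,\delta}(Q_\pm)$ and $c[u]\in C^{\delta/2}([0,\tau])$. Moreover, $u\in C^{1+\delta/2,2+\delta}([\eps,\tau]\times\R_\pm)$ for every $\eps\in(0,\tau)$.
\end{lemma}

\begin{proof}
Let $j\in\{0,1\}$ and apply $\partial_y^j$ to \eqref{duhamel} with the bounded function $f=F[u]$. The first term becomes $\int_\R\Phi_a(\xi)\,\tilde u_0^{(j)}(y-\sqrt t\,\xi)\,d\xi$, which is in $C^{\delta/2,\delta}$. For fixed $r$, the integrand $h(t,\cdot)=\partial_y^j\Phi_{a(t-r)}*\tilde f(r)$ of the second term satisfies
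\[
|h|\le C\rho^{-1/2},\qquad|\partial_yh|\le C\rho^{-1},\qquad|\partial_th|\le C\rho^{-3/2},\qquad\text{where }\rho=t-r\in(0,\tau].
\]
Hence, for $r<t\le t'$ and $d=(t'-t)^{1/2}+|y-y'|$,
\[
|h(t',y')-h(t,y)|\le C\rho^{-1/2}\min\{1,d\rho^{-1/2}\}\le Cd^\delta\rho^{-(1+\delta)/2}.
\]
This is integrable over $r\in(0,t)$, and the range $r\in(t,t')$ contributes at most $C(t'-t)^{1/2}\le Cd^\delta$. Thus $u,\partial_yu\in C^{\delta/2,\delta}(Q_\pm)$.

It follows that $c[u]$, $\chi(\partial_yu)$ and $G=g(T_M+u)$ are of class $C^{\delta/2,\delta}$. So is the integral in $J[u]$. Indeed, as in \cite{DV}, we write it as $\int_{-\infty}^yk(\xi)G(t,y-\xi)\,d\xi$ and use $|\int_y^{y'}k|\le\|k\|_{L^{1/(1-\delta)}}|y-y'|^\delta$. Therefore $F[u]\in C^{\delta/2,\delta}(Q_\pm)$.

Let $\zeta(t)$ be smooth, equal to $0$ near $t=0$ and equal to $1$ for $t\ge\eps$. Then $\zeta u$ solves the heat equation with zero data and source $\zeta F[u]+\zeta'u$. By uniqueness of bounded solutions, it is the solution provided by Proposition \ref{prop.schauder}.
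\end{proof}

\subsection{Maximum principle}

The following form of the maximum principle is standard. By reflection it holds on $Q_-$ as well.

\begin{lemma}\label{lem.max}
Let $w$ be bounded and continuous on $Q_+$, and suppose that for $t,y>0$ it is a classical solution of
\begin{equation}\label{super}
\partial_tw-a\,\partial_y^2w\ge-N\big(|w|+|\partial_yw|\big),
\end{equation}
with constants $a,N>0$. If $w\ge0$ for $t=0$ and for $y=0$, then $w\ge0$. If in addition $w(0,y)>0$ for $y>0$, then $w>0$ for $y>0$.
\end{lemma}

\begin{proof}
Let $v=e^{-2Nt}w$ and $\eps>0$. If $v+\eps(1+y)$ is negative somewhere, it attains a negative minimum at a point with $t,y>0$. There $v<-\eps$ and $\partial_yv=-\eps$, so that
\[
0\ge\partial_tv-a\,\partial_y^2v\ge2N|v|-N(|v|+\eps)>0,
\]
which is impossible. Letting $\eps\to0$ we get $w\ge0$.

Now $e^{Nt}w$ is a nonnegative supersolution of $\partial_t-a\partial_y^2+b\,\partial_y$, with the bounded coefficient $b=N\sgn\partial_yw$. By the strong maximum principle \cite[Chapter 3]{PW}, if such a function vanishes at a point $(t_0,y_0)$ with $t_0,y_0>0$, then it vanishes for all $t\le t_0$. This is excluded when $w(0,y)>0$ for $y>0$.
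\end{proof}

\begin{prop}\label{prop.sign}
The solution of \eqref{trunc} satisfies
\begin{equation}\label{sign}
0<u\le\sup u_0\quad\text{for }y<0,\qquad\qquad-T_M<u<0\quad\text{for }y>0 .
\end{equation}
\end{prop}

\begin{proof}
We have $|c[u]\chi(\partial_yu)|\le\frac{2M}L|\partial_yu|$. The integral in $J[u]$ lies between $g(0)$ and $g(T_M)$, so on $Q_+$
\[
-4T_M^3|u|\le g(T_M+u)-g(T_M)\le J[u]\le g(T_M+u)-g(0)\le4T_M^3|T_M+u| .
\]
Hence \eqref{super} holds with $N=2M/L+4T_M^3$ for the functions $u$ and $\sup u_0-u$ on $Q_-$, and for the functions $-u$ and $T_M+u$ on $Q_+$. The claim follows from \eqref{u0} and Lemma \ref{lem.max}.
\end{proof}

\section{Global well-posedness}\label{sec.global}

We can now state the precise form of Theorem \ref{thm.intro}.

\begin{theorem}[Global well-posedness]\label{thm.global}
Let $u_0$ satisfy \eqref{u0}. Then \eqref{problem} has exactly one solution $(u,s)$ on every interval $[0,\tau]$, and hence exactly one global solution. For $0<\eps<\tau$,
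\[
u,\partial_yu\in C^{\delta/2,\delta}([0,\tau]\times\R_\pm),\qquad u\in C^{1+\delta/2,2+\delta}([\eps,\tau]\times\R_\pm),\qquad\dot s\in C^{\delta/2}([0,\tau]).
\]
For all $t\ge0$ the solution satisfies \eqref{sign} and, with $M$ as in \eqref{M},
\[
|\partial_yu|\le M,\qquad|\dot s|\le\frac ML .
\]
\end{theorem}

The theorem rests on the following estimate, which we prove afterwards.

\begin{lemma}\label{lem.key}
The solution of \eqref{trunc} satisfies $|\partial_yu|\le M$ on $Q_\pm$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.global}]
Let $u$ solve \eqref{trunc}. By Lemma \ref{lem.key} we have $\chi(\partial_yu)=\partial_yu$, and by \eqref{sign} we have $g(T_M+u)=(T_M+u)^4$ on $Q_+$. Thus $u$ and $s(t)=\int_0^tc[u](r)\,dr$ solve \eqref{problem}, with the regularity given by Lemma \ref{lem.reg}. By \eqref{sign}, both numbers $\partial_yu(t,0^\pm)$ lie in $[-M,0]$. Hence $|\dot s|\le M/L$.

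Now let $(u,s)$ and $(\bar u,\bar s)$ be any two solutions on $[0,\tau]$, and let $f,\bar f\in Y$ be the corresponding right-hand sides in the first line of \eqref{problem}. Then $u=\mathcal Sf$ and $\bar u=\mathcal S\bar f$. Let $R$ be a bound for $|T_M+u|$, $|T_M+\bar u|$, $|\partial_yu|$ and $|\partial_y\bar u|$. Expressing $\dot s$ and $\dot{\bar s}$ through the Stefan condition, we obtain as in \eqref{lipschitz}
\[
\|f-\bar f\|_Y\le\Big(\frac{4R}L+8R^3\Big)\|u-\bar u\|_X .
\]
For large $\lambda$, \eqref{linear} then gives $\|u-\bar u\|_X\le\frac12\|u-\bar u\|_X$. So $u=\bar u$, and consequently $s=\bar s$.
\end{proof}

It remains to prove the lemma. We compare the values of $u$ at two points. If neither point is on the interface, the two drift terms cancel. If one of them is on the interface, the Stefan condition gives the remaining drift term the right sign.

\begin{proof}[Proof of Lemma \ref{lem.key}]
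Let $A=T_M^4$ and $\omega(r)=Mr-Ar^2$ for $0\le r\le1$. By the choice of $M$,
\begin{equation}\label{omega}
0\le\omega'\le M,\qquad\omega(r)\ge r\|u_0'\|_\infty,\qquad\omega(1)\ge\sup u_0+T_M .
\end{equation}
Write $\langle y\rangle=\sqrt{1+y^2}$. The first two derivatives of this function are bounded by $1$. Let $\eps>0$ be so small that
\begin{equation}\label{eps}
\gamma:=aA-\eps\Big(a+\frac{2M}L\Big)>0\qquad\text{for both }a=\kappa\text{ and }a=1 .
\end{equation}
On the set $\{0\le t\le\tau,\ |y-z|\le1\}$ consider
\[
Z(t,y,z)=u(t,y)-u(t,z)-\omega(|y-z|)-\eps\langle y\rangle-\eps\langle z\rangle .
\]
It suffices to show that $Z\le0$. Indeed, letting $\eps\to0$ and exchanging $y$ and $z$, we then get $|u(t,y)-u(t,z)|\le M|y-z|$ for $|y-z|\le1$.

Suppose that $Z$ is positive somewhere. Since $u$ is bounded, $Z$ attains a positive maximum at some point $(t,y,z)$. There $u(t,y)>u(t,z)$, and by \eqref{omega} and \eqref{sign} we have $t>0$ and $0<|y-z|<1$. Set
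\[
c=c[u](t),\qquad p=\omega'(|y-z|)\sgn(y-z),
\]
and note that $\chi(p)=p$. We claim that
\begin{equation}\label{claim}
\partial_tu(t,y)\le cp\le\partial_tu(t,z),
\end{equation}
where the first inequality is strict if $y\ne0$ and the second is strict if $z\ne0$. Since $y\ne z$, the claim implies $\partial_tZ(t,y,z)<0$, which is impossible at a maximum with $t>0$.

\smallskip
\emph{Points off the interface.} If $y\ne0$, maximality in $y$ gives $|\partial_yu(t,y)-p|\le\eps$ and $\partial_y^2u(t,y)\le-2A+\eps$. By \eqref{trunc}, \eqref{bounds} and \eqref{eps},
\[
\partial_tu(t,y)\le a(-2A+\eps)+cp+\frac{2M}L\eps+aA=cp-\gamma<cp .
\]
If $z\ne0$, maximality in $z$ gives $|\partial_yu(t,z)-p|\le\eps$ and $\partial_y^2u(t,z)\ge2A-\eps$. Hence
\[
\partial_tu(t,z)\ge a(2A-\eps)+cp-\frac{2M}L\eps-aA=cp+\gamma>cp .
\]

\emph{Points on the interface.} Here the time derivative vanishes, because $u(\cdot,0)\equiv0$.

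If $y=0$, then $u(t,z)<0$. By \eqref{sign} this means $z>0$, and so $p\le0$. The function $Z(t,\cdot,z)$ has a maximum at $0$, and near $0$ it differs from $u(t,\cdot)$ by a smooth function. Therefore $\partial_yu(t,0^+)\le\partial_yu(t,0^-)$. As $\chi$ is nondecreasing, $c\le0$. Thus $\partial_tu(t,y)=0\le cp$.

If $z=0$, then $u(t,y)>0$. So $y<0$, and again $p\le0$. This time $u(t,\cdot)$ plus a smooth function has a minimum at $0$. Therefore $\partial_yu(t,0^+)\ge\partial_yu(t,0^-)$ and $c\ge0$. Thus $cp\le0=\partial_tu(t,z)$.

This proves \eqref{claim}, and with it the lemma.
\end{proof}

\begin{remark}
The barriers of \cite{DV} bound the flux in each phase against the least favorable drift that the other phase could produce. The two bounds are compatible only under the first condition in \eqref{small}. In the proof above, a flux at the interface has to be controlled only while it is the larger of the two. The interface then moves away from the phase carrying that flux, so the drift helps and no condition on the size of the data appears.
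\end{remark}

\begin{remark}
The boundedness of $\partial_yu$ can be dropped from the definition of a solution. Let $(u,s)$ solve \eqref{problem}, where $s\in C^1([0,\tau])$, $u$ is bounded, and $u,\partial_yu$ are continuous on $Q_\pm$. Take a smooth $\zeta(y)$ equal to $0$ for $\pm y\le1$ and to $1$ for $\pm y\ge2$. Then $(\zeta u)(t,x-s(t))$ is a bounded solution of the heat equation on the whole line, with a bounded source and a Lipschitz initial value. Its gradient is bounded by Duhamel's formula, and hence $u\in X$.
\end{remark}

\end{document}
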